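\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zd}{\mathbb{Z}^{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}

\title{Non-singular $\mathbb{Z}^d$-actions: a short proof of the ergodic theorem over rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the ergodic theorem of Dooley and Jarrett for non-singular $\Zd$-actions, in which the sums are taken over symmetric rectangles whose sides grow at arbitrary rates. The difficult step has been to show that the boundary of a rectangle carries a vanishing proportion of its weight. We obtain this by applying the ordinary maximal inequality to an action on $X\times\Z$. No disjointification lemmas or coarse dimension are needed.
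\end{abstract}

\section{Introduction}

Suppose that $\Zd$ acts non-singularly on a probability space $(X,\mu)$. For $u\in\Zd$ and $\phi\in L^1$ put
$$\omega_u=\frac{d\mu\circ u}{d\mu}\qquad\text{and}\qquad \hat u\phi(x)=\phi(ux)\,\omega_u(x).$$
The operators $\hat u$ preserve integrals, and the chain rule $\omega_{u+v}(x)=\omega_u(vx)\,\omega_v(x)$ gives $\hat u\hat v=\widehat{u+v}$. After removing an invariant null set we may suppose that the chain rule and the bounds $0<\omega_u<\infty$ hold everywhere. Given finite sets $B_1\subseteq B_2\subseteq\cdots$ in $\Zd$, we are interested in the averages
$$R_n\phi=\frac{1}{W_n}\sum_{u\in B_n}\hat u\phi,\qquad\text{where}\quad W_n=\sum_{u\in B_n}\omega_u .$$

For a conservative ergodic action of $\Z$ and $B_n=[1,n]$, Hurewicz's theorem \cite{Hur} says that $R_n\phi\to\int\phi\,d\mu$ almost everywhere. When $d>1$ the shape of $B_n$ matters: an example of Brunel and Krengel \cite{Kre} rules out the cubes $[0,n]^d$. Feldman \cite{Fel} proved convergence for $[-n,n]^d$ provided that each standard generator $e_i$ acts conservatively. Hochman \cite{Hoc} removed this proviso for free actions, and allowed the balls of any norm. Dooley and Jarrett \cite{DJ} then treated \emph{rectangles}
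\begin{equation}\label{rect}
B_n=\{u\in\Zd : |u_i|\le s_i(n)\text{ for }1\le i\le d\}
\end{equation}
which are the balls of a \emph{rectangular metric} $\rho(u,v)=\max_i F_i(|u_i-v_i|)$. Their aim was to extend the critical dimensions of Mortiss and Dooley \cite{Mor,DM}, which measure the growth of $W_n$, to actions of $\Zd$.

Most of the work in \cite{Hoc} and \cite{DJ} goes into showing that the boundary of $B_n$ makes a negligible contribution to $W_n$. This is done with two disjointification lemmas, a proof that $\Zd$ has finite coarse dimension, and an induction on that dimension using stacks of coverings at widely separated scales. Jarrett \cite{Jar} gave another proof of the last step, which still uses the disjointification lemmas, the stacks and a version of the dimension.

We replace all of this by one observation. The sums over the slices $B_n\cap\{u_i=k\}$, divided by $W_n$, are themselves the averages $R_n$ of a single integrable function on $X\times\Z$, with $k$ as the second coordinate. The maximal inequality on that space shows that almost every point has only finitely many $k$ for which such a slice is ever heavy. The faces of $B_n$ are slices with $|k|\to\infty$, so they are eventually light. This leads to the following theorem.

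\begin{theorem}\label{main}
Let $s_1,\dots,s_d:\N\to\N_0$ be non-decreasing and unbounded, and define $B_n$ by \eqref{rect}. For any non-singular ergodic action of $\Zd$ on a probability space $(X,\mu)$ and any $\phi\in L^1$,
$$\lim_{n\to\infty}\frac{\sum_{u\in B_n}\hat u\phi}{\sum_{u\in B_n}\hat u1}=\int\phi\,d\mu\qquad\text{almost everywhere.}$$
\end{theorem}

The balls of a rectangular metric have the form \eqref{rect}, increase with $n$ and exhaust $\Zd$, so this contains \cite[Theorem 1.3]{DJ}. We need no metric, and the action need not be free or conservative. As in \cite{DJ}, the theorem has the following consequence.

\begin{cor}\label{invar}
For non-singular ergodic $\Zd$-actions, the lower and upper critical dimensions along the rectangles of Theorem \ref{main} are invariant under metric isomorphism.
\end{cor}

The new step is the proof of Proposition \ref{slice}, which we have not found in the literature. It has an antecedent for $d=1$: the classical proof of the Chacon--Ornstein lemma (see \cite{CO,Aar,Kre}) also shows that the exceptional sets have summable measures. The other steps are standard, and we prove them in full so that the whole argument can be read here. The reduction to coboundaries is as in \cite{Aar,Hoc,Jar}. The covering lemma is noted in \cite{Guz}, and our proof is that of \cite[Proposition 2.1]{DJ}. The passage from the covering lemma to the maximal inequality goes back to Becker \cite{Bec}, and we use the transference argument of \cite{Fel,Jar}.

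\section{The ergodic theorem for rectangles}

Fix rectangles $B_n$ as in Theorem \ref{main}. The proof has two ingredients. The first is the maximal inequality. We state it for $\sigma$-finite measures, with $\omega_u$, $\hat u$ and $R_n$ defined by the same formulae as before.

\begin{prop}[The maximal inequality]\label{max}
For any non-singular action of $\Zd$ on a $\sigma$-finite measure space $(X,\mu)$, any $\phi\in L^1$ and any $\epsilon>0$,
$$\mu\Big(\sup_n|R_n\phi|>\epsilon\Big)\le\frac{2^d}{\epsilon}\|\phi\|_1 .$$
\end{prop}

The second concerns the contribution to $R_n\phi$ of one slice of $B_n$. For $1\le i\le d$ and $k\in\Z$ write
$$R_n^{i,k}\phi=\frac1{W_n}\sum_{u\in B_n,\ u_i=k}\hat u\phi .$$

\begin{prop}[Distant slices are negligible]\label{slice}
For any non-singular action of $\Zd$ on a probability space $(X,\mu)$, any $\phi\in L^1$ and any $i$, almost everywhere
$$\sup_n|R_n^{i,k}\phi|\to0\qquad\text{as }|k|\to\infty .$$
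\end{prop}

We first deduce the theorem, and then prove the two propositions.

\begin{proof}[Proof of Theorem \ref{main}]
Since $R_n1=1$, we may assume that $\int\phi\,d\mu=0$. Let $D$ be the linear span of the functions $h-\hat e_ih$ with $h\in L^1$ and $1\le i\le d$. For such a function the sum over $B_n$ telescopes in the $i$th coordinate, leaving two faces:
$$R_n(h-\hat e_ih)=R_n^{i,-s_i(n)}h-R_n^{i,s_i(n)}(\hat e_ih).$$
As $s_i(n)\to\infty$, Proposition \ref{slice} shows that both terms tend to $0$ almost everywhere. Hence $R_n\psi\to0$ almost everywhere for each $\psi\in D$.

If $g\in L^\infty$ annihilates $D$, then for all $h\in L^1$ and all $i$
$$\int gh\,d\mu=\int g\,\hat e_ih\,d\mu=\int g\big((-e_i)x\big)\,h(x)\,d\mu(x).$$
So $g$ is invariant, hence constant, and $\int g\phi\,d\mu=0$. By the Hahn--Banach theorem $\phi$ lies in the closure of $D$. For $\psi\in D$ and $\epsilon>0$, Proposition \ref{max} gives
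$$\mu\Big(\limsup_n|R_n\phi|>\epsilon\Big)\le\mu\Big(\sup_n|R_n(\phi-\psi)|>\epsilon\Big)\le\frac{2^d}{\epsilon}\|\phi-\psi\|_1 .$$
The right-hand side can be made arbitrarily small, so $R_n\phi\to0$ almost everywhere.
\end{proof}

\subsection{The Besicovitch property and the maximal inequality}

\begin{lem}\label{bes}
Let $E\subset\Zd$ be finite, and to each $v\in E$ attach a rectangle $C_v=v+B_{n(v)}$. There is a subset $E'\subseteq E$ such that
$$\ind_E\le\sum_{v\in E'}\ind_{C_v}\le2^d .$$
\end{lem}

\begin{proof}
Go through $E$ in order of non-increasing $n(v)$, placing a point in $E'$ unless it lies in the rectangle of a point already placed there. The chosen rectangles cover $E$. If some $z$ lay in more than $2^d$ of them, then two of their centres, $v$ and a later one $w$, would have $v-z$ and $w-z$ in the same closed orthant. Since $n(w)\le n(v)$, this would give
$$|w_i-v_i|\le\max(|v_i-z_i|,|w_i-z_i|)\le s_i(n(v))\qquad\text{for every }i.$$
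Thus $w\in C_v$, and $w$ would not have been chosen.
\end{proof}

\begin{proof}[Proof of Proposition \ref{max}]
We may take $\phi\ge0$. It is enough to bound the measure of $A=\{\max_{n\le N}R_n\phi>\epsilon\}$ for each $N$. Let $Q=[-m,m]^d\cap\Zd$, fix $x\in X$ and put $E=\{v\in Q:vx\in A\}$. For $v\in E$ pick $n(v)\le N$ with $R_{n(v)}\phi(vx)>\epsilon$, and let $C_v=v+B_{n(v)}$. Multiplying the numerator and denominator of $R_{n(v)}\phi(vx)$ by $\omega_v(x)$, we get from the chain rule
$$\epsilon\sum_{u\in C_v}\omega_u(x)<\sum_{u\in C_v}\hat u\phi(x).$$
Summing over the set $E'$ of Lemma \ref{bes} yields
$$\epsilon\sum_{v\in Q}\hat v\ind_A(x)=\epsilon\sum_{v\in E}\omega_v(x)\le2^d\sum_{u\in Q+B_N}\hat u\phi(x).$$
The two ends of this inequality are measurable in $x$, and integrating them gives
$$\epsilon\,|Q|\,\mu(A)\le2^d\,|Q+B_N|\,\|\phi\|_1.$$
Now let $m\to\infty$, so that $|Q+B_N|/|Q|\to1$.
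\end{proof}

\subsection{Slices and the non-singular F{\o}lner condition}

\begin{proof}[Proof of Proposition \ref{slice}]
Give $X\times\Z$ the product of $\mu$ and counting measure, and let $\Zd$ act on it by
$$u(x,k)=(ux,\,k-u_i).$$
Counting measure is translation invariant, so this action is non-singular and its Radon--Nikod\'ym derivative at $(x,k)$ is $\omega_u(x)$. The function $\Phi(x,k)=\phi(x)\ind_{\{0\}}(k)$ has $\|\Phi\|_1=\|\phi\|_1$. Moreover $\hat u\Phi(x,k)$ equals $\hat u\phi(x)$ if $u_i=k$ and is $0$ otherwise, so
$$R_n\Phi(x,k)=R_n^{i,k}\phi(x).$$
Proposition \ref{max}, applied to $\Phi$, therefore reads
$$\sum_{k\in\Z}\mu\Big(\sup_n|R_n^{i,k}\phi|>\epsilon\Big)\le\frac{2^d}{\epsilon}\|\phi\|_1 .$$
By the Borel--Cantelli lemma, almost every $x$ lies in only finitely many of the sets on the left. Taking $\epsilon=1,\frac12,\frac13,\dots$ gives the result.
\end{proof}

The proof of Theorem \ref{main} is now complete.

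\begin{rem}
The boundary estimate \cite[Theorem 2.11]{DJ}, from which the non-singular F{\o}lner condition is obtained there, also follows. If $F$ is a face of $B_n$ and $v\in\Zd$, then $\sum_{u\in v+F}\omega_u=\sum_{u\in F}\hat u\,\omega_v$. For fixed $v$ this is $o(W_n)$ almost everywhere, by Proposition \ref{slice} with $\phi=\omega_v$. The thickened boundary $\partial_tB_n$ of \cite{DJ} is the union of the sets $v+F$ over the $2d$ faces $F$ and the finitely many $v\in B_t$, so its weight is $o(W_n)$ as well.
\end{rem}

\section{Critical dimensions}

For completeness we recall how the theorem is applied. The lower and upper \emph{critical dimensions} along $B_n$ are
$$\alpha=\sup\Big\{t:\liminf_n\frac{W_n}{|B_n|^t}>0\text{ a.e.}\Big\}\qquad\text{and}\qquad\beta=\inf\Big\{t:\lim_n\frac{W_n}{|B_n|^t}=0\text{ a.e.}\Big\}.$$
The following argument is due to Mortiss \cite{Mor} in the case $d=1$.

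\begin{proof}[Proof of Corollary \ref{invar}]
A metric isomorphism identifies the two actions and carries one measure to a measure equivalent to the other. It therefore suffices to compare $\mu$ with a probability measure $d\mu'=\phi\,d\mu$, where $\phi>0$. The derivatives for $\mu'$ are $\omega_u'=\hat u\phi/\phi$, so Theorem \ref{main} gives
$$\frac{W_n'}{W_n}=\frac{R_n\phi}{\phi}\to\frac1\phi\qquad\text{almost everywhere.}$$
This limit is positive and finite, so $\mu$ and $\mu'$ have the same $\alpha$ and the same $\beta$.
\end{proof}

\section{Further questions}

Our argument uses the fact that the faces of all translates of all the $B_n$ lie in finitely many families of parallel hyperplanes. Each family is permuted by $\Zd$, and this is the source of the action on $X\times\Z$. Euclidean spheres have no such structure, so we do not recover Hochman's theorem for general norms \cite{Hoc}, or Jarrett's theorem for the Heisenberg groups \cite{Jar}. Can the boundary estimates in those cases also be read off from the maximal inequality for an auxiliary action? More generally, if an increasing F{\o}lner sequence of symmetric sets in $\Zd$ has the Besicovitch property, must the non-singular ergodic theorem hold along it?

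\end{document}
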